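\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Poi}{\mathsf{Poi}}
\newcommand{\Bin}{\mathsf{Bin}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\lam}{\lambda}

\title{Explicit Capacity Upper Bounds for the\\ Deletion and Poisson-Repeat Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove upper bounds on the capacity $C(d)$ of the binary deletion channel by estimating the entropy of its output in terms of the output runs. With capacity measured in bits, the results are as follows.
\begin{enumerate}
\item As $d\to1$, $C(d)\le(0.219+o(1))(1-d)$. The Poisson-repeat channel with mean $\lam$ has capacity at most $0.219\lam$. The best previous coefficient, $0.22176\ldots$, comes from a large computer verification, and Cheraghchi's explicit coefficient is $0.694\ldots$. The numerical part of our proof can be checked with a pocket calculator.
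\item For every $d$, $C(d)\le(1-d)\log_2(1+2^{-4d/(1+d)})$. This improves both parts of Cheraghchi's golden ratio bound and removes its convexity hypothesis.
\item An explicit bound for small $d$ agrees with the capacity up to $o(d)$. At $d=0.01$ it gives $0.9246$, where the best reported value is $0.9285\ldots$.
\end{enumerate}
The main new tool recovers part of the entropy that is lost when the positions of the run boundaries are revealed.
\end{abstract}

\section{Introduction}

The binary deletion channel removes each input bit independently with probability $d$ and outputs the remaining bits in order. The Poisson-repeat channel replaces each bit by an independent Poisson number of copies, with mean $\lam$. We denote their capacities by $C(d)$ and $C_{\Poi}(\lam)$. Each is the limit of $\frac1n\max I(X;Y)$ over $n$-bit inputs $X$ \cite{Dob67}, and neither is known. See \cite{CR21} for a survey.

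\subsection{Previous work}

The ratio $C(d)/(1-d)$ is non-increasing \cite{RD15}. Its limit as $d\to1$ is positive \cite{MD06}, and in fact at least $0.1221$ bits \cite{RC23}. Numerical optimization over channels with side information \cite{DMP07,FD10} led to the upper bounds $0.4143$ \cite{Dal11,RD15}, $0.3745$ \cite{RC23} and $0.3578$ \cite{PR26} on this limit.

Two recent papers go much further. Soysal \cite{Soy26} proves the bound $1/4$ by verifying $2^{33}$ inequalities. Papailiopoulos \cite{Pap26} gives a computer-assisted approximation of $C(d)$ to within $0.0095$ bits for all $d$. His upper bounds at $d=0.7$, $0.8$ and $0.9$ equal $0.22176\ldots(1-d)$, and this is the best coefficient for $d\to1$ that we know of. At $d=0.01$ he obtains $0.92211\ldots\le C(d)\le0.92853\ldots$. The behavior as $d\to0$ is known asymptotically \cite{KMS10,KM13}, but those expansions have unspecified remainders.

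Cheraghchi \cite{Che19} initiated the study of bounds that need no computer search. With $\varphi$ the golden ratio, he proved that, in bits,
\begin{equation}\label{eq:golden}
C(d)\le(1-d)\log_2\varphi\quad(d\ge1/2),\qquad C(d)\le1-d\log_2(4/\varphi)\quad(d<1/2).
\end{equation}
The two constants are $0.694\ldots$ and $1.305\ldots$. The second bound assumes Dalai's conjecture \cite{Dal11} that $C$ is convex. By maximizing a univariate function, he also obtained the limiting coefficient $0.4644$ for both channels.

\subsection{Our main contributions}

From here on, logarithms are natural and information is in nats unless bits are specified. Let
\[
g(\mu):=(1+\mu)\log(1+\mu)-\mu\log\mu,
\]
which is the largest entropy of a non-negative integer random variable with mean at most $\mu$.

\begin{thm}\label{thm:high}
Let $c_*:=0.219\log2$. Then $C_{\Poi}(\lam)\le c_*\lam$ for all $\lam>0$. For all $d\in(0,1)$,
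\begin{equation}\label{eq:high}
C(d)\le(1-d)\big(c_*(1+\mu)+g(\mu)\big),\qquad\text{where }\mu:=\frac{\log(1/d)}{1-d}-1.
\end{equation}
In particular, $\lim_{d\to1}C(d)/(1-d)\le0.219$ bits, and $C(d)\le0.2205(1-d)$ bits for $d\ge0.9998$.
\end{thm}

\begin{thm}\label{thm:all}
For all $d\in(0,1)$,
\[
C(d)\le(1-d)\log\big(1+2^{-4d/(1+d)}\big).
\]
In bits, this is at most $0.483(1-d)$ for $d\ge1/2$, and at most $1-1.5d$ for $d\le1/2$.
\end{thm}

\begin{thm}\label{thm:low}
Let $d\in(0,1)$, and let $c$ satisfy $\sum_{\ell\ge1}\exp(-c\ell-H(\Bin_{\ell,d}))\le1$. Then
\[
C(d)\le(1-d)c+g(d^2).
\]
With the least such $c$, the right hand side is $C(d)+o(d)$ as $d\to0$. Moreover, $C(0.01)<0.9246$ bits.
\end{thm}

Theorem~\ref{thm:all} supersedes \eqref{eq:golden} on the whole range. Theorems~\ref{thm:high} and~\ref{thm:low} also improve on the computer-assisted bounds, but only near the two ends of the range. As $d\to1$ the gain over \cite{Pap26} is about $1.2\%$. At intermediate $d$, the bounds of \cite{Pap26} remain stronger than ours.

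\subsection*{Organization}
Section~\ref{sec:overview} outlines the method. Section~\ref{sec:poi} treats the Poisson-repeat channel and Section~\ref{sec:del} the deletion channel. Section~\ref{sec:open} lists what remains open. Two numerical claims are proved in the appendix.

\subsection*{Notation}
We write $h$ for the binary entropy function, $\psi$ for the digamma function, and $E_1(\tau)=\int_1^\infty e^{-\tau t}dt/t$. The binomial distribution is $\Bin_{n,p}$, and $\Poi_\tau(i)=e^{-\tau}\tau^i/i!$. A run is a maximal block of equal bits. Finally, $x_+=\max(x,0)$.

\section{High-level exposition of the techniques and results}\label{sec:overview}

All three proofs bound $H(Y\mid X=x)$ from below by the expectation of a function of the output run lengths, the same function for every $x$. The exponential of minus this function then serves as a reference distribution for bounding $H(Y)$. This is the duality method used in \cite{DMP07,Che19}.

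For the Poisson-repeat channel, suppose that we reveal the position $T_j$ in the input at which each output run begins. The run lengths $L_j$ then become independent, and each $L_j-1$ is Poisson. This is essentially Cheraghchi's reduction, and it gives $0.4644$. It discards the conditional information between the boundaries and the output given the input. Finding a lower bound on this kind of term is the first open problem in \cite{Che19}. Related boundary terms appear in capacity lower bounds \cite{KD10}.

To bound it, we compare the output with the string obtained by removing the bit at $T_{j+1}$. If $L_{j+1}=1$, the removal merges runs $j$ and $j+2$, so run $j$ becomes longer than the input would predict. Any test that detects the removal gives a lower bound on the discarded information (Lemma~\ref{lem:boundary}). We use exponential tilts of the Poisson distribution, for which the bound becomes a function of four consecutive run lengths. What remains is one univariate inequality and a small linear system.

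\section{Upper bounds on the capacity of the Poisson-repeat channel}\label{sec:poi}

\subsection{Reduction to a sequence of runs}

Fix $\lam$. Given $x\in\{0,1\}^n$, label the interval $[(i-1)\lam,i\lam)$ by $x_i$. Label the successive unit intervals after $n\lam$ alternately by $0$ and $1$. Take a Poisson process of rate one on $[0,\infty)$ and read the labels of its points. The channel output $Y$ consists of the first $M$ labels, where $M\sim\Poi_{n\lam}$ is the number of points before $n\lam$.

Let $L_1,L_2,\ldots$ be the run lengths of the infinite label sequence, and put $N_j:=L_j-1$. Let $\nu:=\lceil n\lam\rceil$, let $J\le\nu$ be the index of the run containing the $\nu$th point, and set $\bL:=(L_1,\ldots,L_{J+1})$.

The string $Y$ is determined by $\bL$, the first label, $M$, and $(M-\nu)_+$ further bits. Since $\E(M-\nu)_+=O(\sqrt n)$, every random input $X$ satisfies
\begin{equation}\label{eq:reduce}
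I(X;Y)\le I(X;\bL)+O(\sqrt n).
\end{equation}
After the later of $n\lam$ and the $\nu$th point, the labels alternate on unit intervals. Two new runs therefore begin within $O(1)$ points in expectation, and
\begin{equation}\label{eq:length}
\E[L_1+\cdots+L_{J+1}]\le n\lam+O(\sqrt n).
\end{equation}

Until Section~\ref{sec:derive} the input $x$ is fixed. Let $T_j$ be the first point of run $j$. Let $\tau_j$ be the measure of the part of $(T_j,T_{j+1}]$ that has the label of $T_j$, and $\sigma_j$ the measure of the part with the opposite label. We use the following consequences of the independence properties of the Poisson process.
\begin{itemize}
\item The sequence $T=(T_j)$ is a Markov chain. Given the history up to $T_j$, the variable $\sigma_j$ is exponential with mean one and determines $T_{j+1}$. We write $\tau_j(u)$ for the value that $\tau_j$ takes when $\sigma_j=u$.
\item Given $T$, the $N_j$ are independent and $N_j\sim\Poi_{\tau_j}$.
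\item The event $\{j\le J\}$ is determined by $L_1,\ldots,L_{j-1}$.
\end{itemize}

\subsection{The entropy carried by the run boundaries}

If the point $T_{j+1}$ is removed, then run $j$ gains $K_j$ points and the run after it has length $L_j^-$, where
\[
(K_j,L_j^-):=\begin{cases}(0,\;L_{j+1}-1)&\text{if }L_{j+1}\ge2,\\(L_{j+2},\;L_{j+3})&\text{if }L_{j+1}=1.\end{cases}
\]

\begin{lem}\label{lem:boundary}
Let $w(i,k,\tau)$ be a positive function for which the terms below are integrable. Then
\[
H(\bL)\ge\E\sum_{j\le J}\Big[H(\Poi_{\tau_j})+\log w(N_j,L_{j+1},\tau_j)+1-w(N_j+K_j,L_j^-,\tau_j)\Big].
\]
\end{lem}

\begin{proof}
For integers $i\ge0$ and $k\ge1$, define
\[
Q_j(i,k):=w(i,k,\tau_j)\exp\Big(\sigma_j-\int_0^{\sigma_j}w(i,k,\tau_j(u))\,du\Big).
\]
Integrating against the density $e^{-\sigma_j}$ gives
\[
\E[Q_j(i,k)\mid T_1,\ldots,T_j]=1-\exp\Big(-\int_0^\infty w(i,k,\tau_j(u))\,du\Big)\le1.
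\]
Let $P$ be the distribution of $\bL$, and put
\[
Z:=P(\bL)\prod_{j\le J}Q_j(N_j,L_{j+1})\Big/\prod_{j\le J+1}\Poi_{\tau_j}(N_j).
\]
The denominator is the probability of the observed $\bL$ given $T$. Summing over the possible values $(\ell_1,\ldots,\ell_r)$ of $\bL$, we get
\[
\E Z\le\sum P(\ell_1,\ldots,\ell_r)\;\E\prod_{j<r}Q_j(\ell_j-1,\ell_{j+1})\le1.
\]
Hence $\E\log Z\le0$. After dropping the non-negative term $-\log\Poi_{\tau_{J+1}}(N_{J+1})$, this reads
\[
H(\bL)\ge\E\sum_{j\le J}\big[H(\Poi_{\tau_j})+\log Q_j(N_j,L_{j+1})\big].
\]

Now condition on the history up to $T_j$, so that $\E\sigma_j=1$. The process conditioned on $\sigma_j>u$ has the same law as the process conditioned on $\sigma_j=u$ with $T_{j+1}$ removed. Also, $e^{-u}$ is both $\Pr[\sigma_j>u]$ and the density of $\sigma_j$. Therefore
\begin{align*}
\E\int_0^{\sigma_j}w(N_j,L_{j+1},\tau_j(u))\,du
&=\int_0^\infty e^{-u}\,\E\big[w(N_j,L_{j+1},\tau_j(u))\mid\sigma_j>u\big]\,du\\
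&=\E\,w(N_j+K_j,L_j^-,\tau_j).
\end{align*}
This identity, a case of Mecke's formula \cite{LP17}, completes the proof.
\end{proof}

\subsection{An entropy bound in terms of the output alone}

Let $\phi(0):=0$ and $\phi(i):=\log i!+i-i\psi(i)$ for $i\ge1$. This increasing function defines Cheraghchi's digamma distribution. We use two of his results \cite[Sections 5.1 and 5.3.2]{Che19}:
\begin{gather}
H(\Poi_\tau)=\E\phi(N)+\tau E_1(\tau)\quad\text{for }N\sim\Poi_\tau,\label{eq:digamma}\\
e^{-\phi(i)}\le(2e)^{-1/2}\tbinom{2i}{i}4^{-i}\quad\text{for }i\ge1.\label{eq:negbin}
\end{gather}

Our test function has the parameters
\[
(\rho_\ell,b_\ell):=\begin{cases}(0.80,\,1.15)&1\le\ell\le4,\\(0.87,\,1.06)&5\le\ell\le9,\\(0.92,\,1.06)&\ell\ge10,\end{cases}
\qquad
v_\ell(k):=\begin{cases}0&k=0,\\1.5&k=1,\\b_\ell&k\ge2.\end{cases}
\]
Put $\pi(\tau):=e^{-\tau}(1-\tau/2)_+$ and $m=m(\tau):=1-\frac34\pi(\tau)\in[\frac14,1]$. We take
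\begin{equation}\label{eq:w}
w(i,k,\tau):=\sum_{\ell\ge1}\Poi_\tau(\ell-1)\,v_\ell(k)\,(m\rho_\ell)^i\,e^{(1-m\rho_\ell)\tau}.
\end{equation}
The mixing weights are the conditional law of $L_j$. This will let us replace the index $\ell$ by $L_j$ inside expectations. The remaining dependence on $\tau$ is controlled by the next claim, which is proved in Appendix~\ref{app:gamma}.

\begin{claim}\label{claim:gamma}
Let $\beta:=0.0021$ and
\[
\Gamma(\tau):=\tau e^\tau\big(E_1(\tau)+\log m+0.8(1-m)\big)-0.085-0.468\tau+0.08\tau^2.
\]
Then $\beta+\int_0^\Lambda\Gamma(\tau)\,d\tau\ge0$ for all $\Lambda\ge0$.
\end{claim}

\begin{lem}\label{lem:gaps}
We have $\E\sum_{j\le J}\big[e^{-\tau_j}\Gamma(\tau_j)+\beta N_j\big]\ge-O(1)$.
\end{lem}

\begin{proof}
For $i<\nu$, let $G_i:=\beta$ if points $i$ and $i+1$ have the same label. Otherwise point $i+1$ begins some run $j$, and we let $G_i:=e^{-\tau_j}\Gamma(\tau_j)$.

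Condition on the positions of point $i$ and of the next point with the same label. Let $\Lambda$ be the measure of the oppositely labeled set between them. This set contains no point with probability $e^{-\Lambda}$. Otherwise its points form run $j$, and $\tau_j$ is the measure of the part that follows the first of them. Thus the conditional expectation of $G_i$ is
\[
\beta e^{-\Lambda}+\int_0^\Lambda e^{-(\Lambda-\tau)}e^{-\tau}\Gamma(\tau)\,d\tau=e^{-\Lambda}\Big(\beta+\int_0^\Lambda\Gamma\Big)\ge0.
\]
In $\sum_{i<\nu}G_i$, each run $2\le j\le J$ appears once, and $\beta$ appears at most $\sum_{j\le J}N_j$ times. The missing term $e^{-\tau_1}\Gamma(\tau_1)$ is bounded.
\end{proof}

Let $(\chi_1,\chi_2,\chi_3):=(0.085,\,0.468,\,-0.16)$ and $\chi_\ell:=0$ for $\ell\ge4$. Let $\kappa_\ell:=\rho_\ell-1-\log\rho_\ell$ and $\kappa_0:=0$. Define
\[
a_\ell:=\phi(\ell-1)+\chi_\ell-(\ell-1)(\beta+\kappa_{\ell-1}),\qquad
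r_\ell(k):=\begin{cases}0.2^k&\ell=1,\\1.5\cdot0.8^k-0.5\cdot0.2^k&\ell=2,\\\rho_\ell^k&\ell\ge3,\end{cases}
\]
and
\[
\cE_j:=a_{L_j}+1+\log v_{L_j}(L_{j+1})-v_{L_j}(L_{j+1}-1)-\mathbf 1[L_{j+1}=1]\,v_{L_j}(L_{j+3})\,r_{L_j}(L_{j+2}).
\]

\begin{prop}\label{prop:energy}
Uniformly in the input $x$, we have $H(\bL)\ge\E\sum_{j\le J}\cE_j-O(1)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:boundary} with \eqref{eq:w}. To estimate its $j$th term, condition on $T$ and on all run lengths other than $L_j$. Write $\E'$ for this conditional expectation, and abbreviate $\tau=\tau_j$, $L=L_j$ and $N=N_j\sim\Poi_\tau$.

By concavity of the logarithm and $\rho_\ell\ge0.8$,
\begin{align*}
\E'\log w(N,L_{j+1},\tau)
&\ge\sum_\ell\Poi_\tau(\ell-1)\big[\log v_\ell(L_{j+1})+\tau(\log(m\rho_\ell)+1-m\rho_\ell)\big]\\
&\ge\E'\big[\log v_L(L_{j+1})-\tau\kappa_{N+1}\big]+\tau\big(\log m+0.8(1-m)\big).
\end{align*}
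We have $\E'[\tau\kappa_{N+1}]=\E'[N\kappa_N]$ and $\E'\chi_L=e^{-\tau}(0.085+0.468\tau-0.08\tau^2)$. Together with \eqref{eq:digamma}, these give
\begin{equation}\label{eq:with}
H(\Poi_\tau)+\E'\log w(N,L_{j+1},\tau)\ge\E'\big[a_L+\log v_L(L_{j+1})+\beta N\big]+e^{-\tau}\Gamma(\tau).
\end{equation}

Next, let $k=K_j$ and $y_\ell:=v_\ell(L_j^-)\rho_\ell^k$. Since $\E'[z^Ne^{(1-z)\tau}]=1$ for every $z$,
\[
\E'w(N+k,L_j^-,\tau)=m^k\,\E'y_L.
\]
If $L_{j+1}\ge2$, then $k=0$ and this equals $\E'v_L(L_{j+1}-1)$.

If $L_{j+1}=1$, then $k\ge1$. In this case $y_\ell\ge y_1=y_2$ for all $\ell$, because $1.06\cdot0.87\ge1.15\cdot0.8$. Convexity of $z\mapsto z^k$ gives $1-m^k\ge(1-4^{-k})\pi(\tau)$. Also $\pi(\tau)\ge\Poi_\tau(0)-\frac12\Poi_\tau(1)$. Hence
\[
m^k\,\E'y_L\le\E'y_L-(1-4^{-k})\big(\Poi_\tau(0)-\tfrac12\Poi_\tau(1)\big)y_1=\E'\big[v_L(L_{j+3})\,r_L(k)\big].
\]
In both cases, \eqref{eq:with} shows that the $j$th term has conditional expectation at least $\E'[\cE_j+\beta N]+e^{-\tau}\Gamma(\tau)$. Sum over $j\le J$ and apply Lemma~\ref{lem:gaps}.
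\end{proof}

\subsection{The reference distribution}

Put $u_\ell:=\exp(-c_*\ell-a_\ell)$ and $t_\ell(k):=\exp(v_\ell(k-1)-1)/v_\ell(k)$. Give a sequence of run lengths the weight
\[
\Pi(\ell_1,\ldots,\ell_r):=\prod_{j\le r}u_{\ell_j}\;\prod_{j<r}t_{\ell_j}(\ell_{j+1})\prod_{j\le r-3:\ \ell_{j+1}=1}\exp\big(v_{\ell_j}(\ell_{j+3})\,r_{\ell_j}(\ell_{j+2})\big).
\]
The number $W:=u_1t_\ell(1)=u_1/(1.5e)$ does not depend on $\ell$. The next claim is verified in Appendix~\ref{app:vector}.

\begin{claim}\label{claim:vector}
Define numbers by the table
\[
\begin{array}{c|ccccc}
\ell&1&2&3\text{--}4&5\text{--}9&\ge10\\\hline
s_\ell&&0.6213&0.4583&0.5152&0.5920\\
s'_\ell&&1&1&1.0125&1.0125\\
R_\ell&0.3343&1.0322&0.7072&0.7321&0.7776\\
R'_\ell&1.0137&2.1769&1.6595&1.9283&2.2799
\end{array}
\]
They satisfy
\begin{align}
W(R_\ell+R'_\ell)&\le s_\ell&&(\ell\ge2),\label{eq:A}\\
\textstyle\sum_{k\ge2}u_kt_\ell(k)(s_k+s'_k)&\le s'_\ell&&(\ell\ge2),\label{eq:B}\\
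We^{1.5r_\ell(1)}R_1+We^{b_\ell r_\ell(1)}R'_1&\le R_\ell&&(\ell\ge1),\label{eq:C}\\
\textstyle\sum_{k\ge2}u_kt_1(k)\big(e^{1.5r_\ell(k)}s_k+e^{b_\ell r_\ell(k)}s'_k\big)&\le R'_\ell&&(\ell\ge1).\label{eq:D}
\end{align}
\end{claim}

\begin{lem}\label{lem:partition}
The sum of $\Pi$ over all sequences of length $r$ is bounded by a constant independent of $r$.
\end{lem}

\begin{proof}
Attach to each sequence a flag $\epsilon\in\{1,2\}$, which stands for $\min(\ell_{r+1},2)$. If $r\ge3$ and $\ell_{r-1}=1$, let $\Pi_\epsilon:=\Pi\cdot\exp(v_{\ell_{r-2}}(\epsilon)\,r_{\ell_{r-2}}(\ell_r))$. Otherwise let $\Pi_\epsilon:=\Pi$. Define
\[
\big(V(\ell,k,1),\,V(\ell,k,2)\big):=\begin{cases}(s_k,s'_k)&k\ge2,\\(R_\ell,R'_\ell)&k=1.\end{cases}
\]
For $r\ge2$, let $S_r$ be the sum of $\Pi_\epsilon V(\ell_{r-1},\ell_r,\epsilon)$ over all flagged sequences of length $r$.

Each flagged sequence of length $r+1$ extends exactly one of length $r$. The extensions of a flagged sequence contribute at most as much to $S_{r+1}$ as the sequence itself contributes to $S_r$. Indeed, for $\ell_r\ge2$ this is \eqref{eq:A} when $\epsilon=1$ and \eqref{eq:B} when $\epsilon=2$. For $\ell_r=1$ it is \eqref{eq:C} or \eqref{eq:D}, with $\ell=\ell_{r-1}$. So $S_r\le S_2<\infty$. The lemma follows because $\Pi_\epsilon\ge\Pi$ and $V\ge1/3$.
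\end{proof}

\subsection{Derivation of the capacity upper bound}\label{sec:derive}

Let $X$ be any random input. The terms of $\cE_j$ other than $a_{L_j}$ are bounded, so
\[
-\log\Pi(L_1,\ldots,L_J)=\sum_{j\le J}(\cE_j+c_*L_j)+O(1).
\]
By Lemma~\ref{lem:partition}, the sequences of length at most $\nu$ have total weight $O(n)$. By \eqref{eq:length}, $H(L_{J+1})=O(\log n)$. Gibbs' inequality and \eqref{eq:length} now give
\[
H(\bL)\le\E\sum_{j\le J}\cE_j+c_*n\lam+O(\sqrt n).
\]
Averaging Proposition~\ref{prop:energy} over $X$ gives $H(\bL\mid X)\ge\E\sum_{j\le J}\cE_j-O(1)$. By \eqref{eq:reduce}, $I(X;Y)\le c_*n\lam+O(\sqrt n)$. This proves the first assertion of Theorem~\ref{thm:high}.\qed

\section{Upper bounds on the capacity of the deletion channel}\label{sec:del}

In this section $p:=1-d$, $Y$ is the output of the deletion channel, and the $L_j$ are the run lengths of $Y$.

\begin{lem}\label{lem:kraft}
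Suppose that $\sum_{\ell\ge1}e^{-c\ell-f(\ell)}\le1$, and that $H(Y\mid X=x)\ge\E\big[\sum_jf(L_j)\mid X=x\big]-\delta n-O(1)$ for all $x\in\{0,1\}^n$. Then $C(d)\le pc+\delta$.
\end{lem}

\begin{proof}
The weights $\prod_je^{-cL_j-f(L_j)}$ sum to at most $2n+1$ over the strings with at most $n$ runs. By Gibbs' inequality, $H(Y)\le cpn+\E\sum_jf(L_j)+\log(2n+1)$. Now subtract $H(Y\mid X)$.
\end{proof}

\subsection{The general case}

We use the entropy recursion of \cite{Soy26}. It is applied there with six output bits and a computer certificate. With one output bit, it can be summed in closed form.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Fix $x$. Let $Y_i$ be the output produced by $x_i\cdots x_n$, with a $0$ appended, and let $z_i$ be the probability that $Y_i$ begins with $1$. Then $z_{n+1}=0$ and $z_i=px_i+dz_{i+1}$.

Let $B_i$ indicate whether $x_i$ survives. Since $H(Y_i\mid B_i)=H(Y_{i+1})$, keeping only the first bit of $Y_i$ gives
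\[
H(Y_i)-H(Y_{i+1})=I(B_i;Y_i)\ge h(z_i)-d\,h(z_{i+1}).
\]
Sum over $i$, and use $h(z)\ge4z(1-z)\log2$ \cite{Top01}. With $S:=\sum_{i\le n}z_i(1-z_i)$, we obtain $H(Y)\ge4pS\log2$.

The expected number of runs of $Y$ is at most $1+p\sum_i|x_i-z_{i+1}|$. We have the identities
\begin{align*}
|x_i-z_{i+1}|&=z_{i+1}(1-z_{i+1})+(x_i-z_{i+1})^2,\\
z_i(1-z_i)&=d\,z_{i+1}(1-z_{i+1})+pd\,(x_i-z_{i+1})^2.
\end{align*}
Summing the second gives $p\sum_i(x_i-z_{i+1})^2\le pS/d+1/4$. By the first, the expected number of runs is at most $5/4+pS(1+d)/d$. Hence Lemma~\ref{lem:kraft} applies with $\delta=0$, the constant function $f=\frac{4d}{1+d}\log2$, and $c=\log(1+e^{-f})$.

For $d\ge1/2$, note that $\log_2(1+2^{-4/3})<0.483$. For $d\le1/2$, we have $4d/(1+d)\ge8d/3$, and convexity gives $\log_2(1+2^{-8d/3})\le1-d$. Finally, $(1-d)^2\le1-1.5d$.
\end{proof}

\subsection{The limiting case $d\to1$}

We complete the proof of Theorem~\ref{thm:high} with a known coupling of the two channels (see \cite{AD26}). Let $\lam:=\log(1/d)$. Replace each bit of $Y$ by an independent number of copies, distributed as $\Poi_\lam$ conditioned to be positive. The result $Y'$ is the output of the Poisson-repeat channel.

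Each multiplicity has mean $\lam/p=1+\mu$, so its entropy is at most $g(\mu)$. The string $Y$ is determined by $Y'$ and the list of multiplicities. Therefore
\[
I(X;Y)\le I(X;Y')+np\,g(\mu)+\log(n+1),
\]
which gives \eqref{eq:high}. As $d\to1$ we have $\mu\to0$. For $d\ge0.9998$ we have $\mu<1.001\cdot10^{-4}$, and the coefficient of $1-d$ is below $0.2205$ bits.\qed

\subsection{The limiting case $d\to0$}

As in \cite{KM13}, the idea is that the number of deletions in an input run can usually be read from the output.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Write $H_\ell:=H(\Bin_{\ell,d})$. Fix an input with run lengths $n_1,n_2,\ldots$, and let $A_i$ be the number of survivors in run $i$. These variables are independent and determine $Y$, so
\[
H(Y)=\sum_iH_{n_i}-\sum_iH(A_i\mid Y,A_1,\ldots,A_{i-1}).
\]
The conditioning determines the output produced by runs $i,i+1,\ldots$. That output begins with exactly $A_i+A'_i$ copies of the bit of run $i$, where $A'_i\ge0$ is independent of $A_i$. Moreover, $A'_i>0$ only if run $i+1$ is deleted entirely, which has probability at most $d$.

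Now $A_i=\min(A_i+A'_i,n_i)-D_i$, where $D_i:=\min(n_i-A_i,A'_i)$ has mean at most $n_id^2$. So the $i$th conditional entropy is at most $g(n_id^2)\le n_ig(d^2)$.

The sequence $H_\ell$ is increasing and subadditive, and each $L_j$ is a sum of some of the $A_i$. Thus $\sum_iH_{n_i}\ge\sum_jH_{L_j}$. Lemma~\ref{lem:kraft}, with $f(\ell)=H_\ell$ and $\delta=g(d^2)$, proves the bound.

For the asymptotics, $\binom\ell i\le\ell^i$ gives $H_\ell\ge\ell h(d)-d\ell\log\ell$. Let $K_0:=\sum_\ell2^{-\ell-1}\ell\log\ell$, and take $c=\log2-h(d)+Kd$ with $K>K_0$ fixed. In the series defining $c$, the terms with $\ell\le d^{-1/2}$ sum to at most $1-2(K-K_0)d+o(d)$, and the others sum to $o(d)$. So this $c$ is admissible for small $d$. The bound is therefore at most
\[
\log2+d\log d-(1+\log2-K_0)d+o(d),
\]
which is the expansion of $C(d)$ proved in \cite{KM13}.

For $d=0.01$, the entropies $H_1,\ldots,H_8$ are at least
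\[
0.0560,\ 0.0982,\ 0.1353,\ 0.1691,\ 0.2004,\ 0.2298,\ 0.2575,\ 0.2839.
\]
Take $e^{-c}=0.524$, and use $H_\ell\ge H_8$ for $\ell\ge8$. The series is then less than $0.9999$. This gives $C(0.01)\le0.92304+0.00148<0.9246$ bits.
\end{proof}

\section{Discussion and open problems}\label{sec:open}

We have not determined $\lim_{d\to1}C(d)/(1-d)$, and our bound of $0.219$ bits is still far from the known lower bounds. Dalai's convexity conjecture also remains open here: Theorem~\ref{thm:all} avoids it and does not prove it.

The test function in Lemma~\ref{lem:boundary} sees the input only up to the boundary being tested. The construction of $Q_j$ would allow it to depend on the later input as well. The difficulty is to express the resulting bound through the output alone.

Finally, the passage from the Poisson-repeat channel to the deletion channel loses a term of order $p\log(1/p)$ in the coefficient of $1-d$. This is why Theorem~\ref{thm:high} improves on \cite{Pap26} only for $d$ very close to $1$. A binomial version of Section~\ref{sec:poi} might widen that range.

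\appendix
\section{Analytic claims}

\subsection{Claim~\ref{claim:gamma}}\label{app:gamma}

We show that $\Gamma\ge0$ on $[0.07,\infty)$, and then bound the integral near zero.

\paragraph{The range $\tau\ge2$.}
Here $m=1$. The function $\tau e^\tau E_1(\tau)=\int_0^\infty\frac{\tau e^{-t}}{\tau+t}\,dt$ has second derivative
\[
-\int_0^\infty\frac{2te^{-t}}{(\tau+t)^3}\,dt\ge-\frac{8}{27\tau^2},
\]
so $\Gamma''\ge0.085$. From $e^{2.5}E_1(2.5)=0.30352\ldots$ we get $\Gamma(2.5)>0.0037$ and $|\Gamma'(2.5)|<0.006$. Hence $\Gamma\ge0.0037-0.006^2/0.17>0$.

\paragraph{The range $0.07\le\tau\le2$.}
On $(0,2]$, put
\[
F(\tau):=\frac{\Gamma(\tau)}{\tau e^\tau}=E_1(\tau)+\log m+e^{-\tau}(0.132-0.22\tau-0.085/\tau).
\]
Differentiation gives $\tau^2e^{2\tau}mF'=D$, where
\begin{align*}
D(\tau)&:=e^\tau B(\tau)+(0.75-0.375\tau)A(\tau),\\
A(\tau)&:=-0.085+0.915\tau+0.352\tau^2-0.22\tau^3,\\
B(\tau)&:=0.085-0.915\tau+0.773\tau^2-0.155\tau^3.
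\end{align*}
The Taylor coefficients of the entire function $D$ in degrees $0$ to $5$ have signs $+,-,-,-,+,+$. In degree $i\ge6$ the coefficient is
\[
\big(0.085-0.915i+0.773i(i-1)-0.155i(i-1)(i-2)\big)/i!<0.
\]
By Descartes' rule of signs for power series, $D$ has at most three positive zeros. Its signs at $0.07$, $1.5$, $1.6$, $2$ and $\infty$ are $+,-,+,+,-$.

It follows that $F$ increases up to a point of $(0.07,1.5)$, decreases up to a point of $(1.5,1.6)$, and then increases up to $2$. So it suffices to check $F$ at $0.07$ and on $[1.5,1.6]$.

From $E_1(0.07)=2.150838\ldots$ we get $0<\Gamma(0.07)<0.0004$. From $E_1(1.5)=0.100019\ldots$ we get $F(1.5)>0.00045$. On $[1.5,1.6]$ both $A$ and $B$ increase, so
\[
D\ge-0.072e^{1.6}+0.15\cdot1.33>-0.16.
\]
Since $m\ge0.95$ there, we have $F'>-0.0038$. Hence $F>0$ on $[1.5,1.6]$.

\paragraph{The range $\tau\le0.07$.}
The function $E_1(\tau)+\log\tau$ is concave. So is $\log m+0.8(1-m)$, because it is a concave increasing function of the concave function $m$. Their sum equals $-1.3635\ldots$ at $0$ and $-1.0919\ldots$ at $0.07$, so it is at least $-1.364+3.87\tau$ in between. Using $e^\tau\ge1+\tau$, we get
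\begin{align*}
\int_0^{0.07}\Gamma&\ge\int_0^{0.07}\tau(1+\tau)\Big(\log\frac1\tau-1.364+3.87\tau\Big)d\tau-\int_0^{0.07}(0.085+0.468\tau-0.08\tau^2)\,d\tau\\
&>0.00505-0.00709=-0.00204.
\end{align*}
Since $F$ increases on $(0,0.07]$, we have $\Gamma\le0.0004$ there. So for $\Lambda\le0.07$,
\[
\int_0^\Lambda\Gamma\ge-0.00204-0.07\cdot0.0004>-\beta.
\]
For larger $\Lambda$ the integral only increases.\qed

\subsection{Claim~\ref{claim:vector}}\label{app:vector}

The definition of $u_k$ gives the upper bounds
\[
\begin{array}{c|cccccc}
k&1&2&3&4&5&6\\\hline
u_k&0.78915&0.09793&0.12338&0.07771&0.06011&0.04457\\[4pt]
k&7&8&9&10&11&\\\hline
u_k&0.03555&0.02871&0.02341&0.01923&0.01497&
\end{array}
\]
For $k\ge11$ we have $u_k=e^{-c_*}e^{-\phi(k-1)}\xi^{k-1}$, where $\xi:=\exp(\beta+\kappa_{10}-c_*)=0.863883\ldots$. By \eqref{eq:negbin},
\begin{equation}\label{eq:tail}
\sum_{k\ge11}u_k\le\frac{e^{-c_*}}{\sqrt{2e}}\Big((1-\xi)^{-1/2}-\sum_{i=0}^9\tbinom{2i}{i}(\xi/4)^i\Big)<0.0910.
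\end{equation}

\paragraph{Inequality \eqref{eq:A}.}
This follows from $W\le0.19355$.

\paragraph{Inequality \eqref{eq:B}.}
The values above give $u_2(s_2+s'_2)\le0.1588$ and $\sum_{k\ge3}u_k(s_k+s'_k)\le0.7640$. The left hand side of \eqref{eq:B} is therefore at most
\begin{align*}
1.4337\cdot0.1588+1.0103\cdot0.7640&<1&&(\ell\le4),\\
1.5554\cdot0.1588+1.0018\cdot0.7640&<1.0125&&(\ell\ge5).
\end{align*}

\paragraph{Inequalities \eqref{eq:C} and \eqref{eq:D}.}
We have $r_\ell(k)\le\alpha\rho^k$, where $(\alpha,\rho)$ is $(1,0.2)$ for $\ell=1$, $(1.5,0.8)$ for $\ell=2$, and $(1,\rho_\ell)$ otherwise. Since $\phi$ increases, $u_k\le u_{11}\xi^{k-11}$ for $k\ge11$. Convexity of the exponential and \eqref{eq:tail} then give, for $v>0$,
\[
\sum_{k\ge11}u_ke^{v\,r_\ell(k)}\le0.0910+\frac{0.01497\,\big(e^{v\alpha\rho^{11}}-1\big)}{1-\xi\rho}.
\]
We evaluate the terms with $k\le10$ directly, from the unrounded $u_k$. The next table lists the resulting coefficients, rounded up. Its first two rows are the coefficients in \eqref{eq:C}. The other rows are the coefficients in \eqref{eq:D}, summed over the indicated values of $k$.
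\[
\begin{array}{l|ccccc}
\text{coefficient of}&\ell=1&\ell=2&\ell=3,4&5\le\ell\le9&\ell\ge10\\\hline
R_1&0.2613&1.0078&0.6426&0.7138&0.7694\\
R'_1&0.2436&0.6858&0.4857&0.4868&0.5133\\\hline
s_2&0.1491&0.5751&0.3667&0.4370&0.4998\\
s_k,\ k=3,4&0.2049&0.5892&0.4138&0.5202&0.6308\\
s_k,\ 5\le k\le9&0.1944&0.3400&0.2814&0.3616&0.4686\\
s_k,\ k\ge10&0.1114&0.1272&0.1215&0.1435&0.1898\\
s'_k,\ 2\le k\le4&0.3515&0.8729&0.6435&0.7078&0.7967\\
s'_k,\ k\ge5&0.3057&0.4209&0.3769&0.4339&0.5232
\end{array}
\]
Substituting the values from Claim~\ref{claim:vector} into each column gives \eqref{eq:C} and \eqref{eq:D}.\qed

\end{document}
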